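\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,a4wide,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title[The number of injective Banach spaces]{The number of injective Banach spaces of density continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The smallest density that an infinite-dimensional injective Banach space can have is the continuum~$\cc$. We prove in \textsf{ZFC} that there are exactly $2^{\cc}$ isomorphism types of injective Banach spaces of this density.

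The main tool is an isomorphic invariant. It records the scales at which a Banach space, after being cut into countably many pieces, satisfies a lower estimate for sums of vectors from a single piece. We obtain the following results:
\begin{itemize}
\item there are $1$-injective spaces $X_\A$ of density~$\cc$, indexed by the non-empty subsets~$\A$ of a set of cardinality~$\cc$, such that $X_\A$ embeds into $X_\B$ if $\A\subseteq\B$, while otherwise every operator from $X_\A$ to $X_\B$ has a non-zero kernel;
\item for each infinite cardinal $\kappa=\kappa^{\aleph_0}$, there are at least $\max\{2^{\cc},\kappa^+\}$ pairwise non-isomorphic $1$-injective spaces of density~$\kappa$.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction and statement of main results}
\noindent
A Banach space is \emph{injective} if it is complemented in every Banach space which contains it. It is \emph{$1$-injective} if the projection can always be chosen to have norm one. By the theorems of Goodner, Nachbin, Kelley and Hasumi, the $1$-injective spaces are, up to isometry, the spaces $C(K)$ for which $K$ is \emph{Stonean}, that is, compact, Hausdorff and extremally disconnected; see \cite[Chapter~1]{ACCGM}. A topological space is \emph{ccc} if each family of pairwise disjoint open subsets of it is countable. To avoid a clash of terminology, we call an operator with zero kernel \emph{one-to-one}.

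Every infinite-dimensional injective space contains~$\ell_\infty$ \cite{Ro2}, so its density is at least the cardinality~$\cc$ of the continuum. The problem of counting the isomorphism types of this smallest density goes back to Rosenthal's work~\cite{Ro}. Our main result solves it without any additional set-theoretic hypothesis.

\begin{theorem}\label{main}
Let $\C$ be a set of cardinality~$\cc$. To each non-empty subset $\A$ of~$\C$ one can assign a Stonean ccc space $K_\A$ such that $X_\A=C(K_\A)$ has density~$\cc$ and the following statements hold.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{main1} For non-empty $\A,\B\subseteq\C$, the following conditions are equivalent:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item $\A\subseteq\B$;
\item $X_\A$ is isometric to a $1$-complemented subspace of~$X_\B$;
\item there is a one-to-one operator from $X_\A$ to~$X_\B$.
\end{enumerate}
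\item\label{main2} There are $2^{\cc}$ spaces of the form $X_\A$ none of which admits a one-to-one operator into another.
\item\label{main3} There are exactly $2^{\cc}$ isomorphism types of injective Banach spaces of density~$\cc$.
\end{enumerate}
\end{theorem}

We also consider larger densities. By a theorem of Pierce~\cite{Pi} on complete Boolean algebras, the density $\kappa$ of an infinite-dimensional $1$-injective space satisfies $\kappa^{\aleph_0}=\kappa$. The next result therefore counts the $1$-injective spaces of every density under the Generalized Continuum Hypothesis.

\begin{theorem}\label{large}
Let $\kappa$ be an infinite cardinal with $\kappa^{\aleph_0}=\kappa$. There are at least $\max\{2^{\cc},\kappa^+\}$ pairwise non-isomorphic $1$-injective spaces of density~$\kappa$. In particular, if $2^\kappa=2^{\cc}$ or $2^\kappa=\kappa^+$, then there are exactly $2^\kappa$ isomorphism types of injective spaces of density~$\kappa$.
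\end{theorem}

The remainder of this introduction reviews earlier work. Section~\ref{prelim} introduces the invariant and reduces Theorem~\ref{main} to one lemma, which is proved in Section~\ref{narrow}. Section~\ref{larger} contains the proof of Theorem~\ref{large}, and Section~\ref{open} lists two questions that we leave open.\medskip

The isometric version of the counting problem was settled long ago. Monk and Solovay~\cite{MS} showed that there are $2^\kappa$ complete Boolean algebras of cardinality $\kappa$ whenever $\kappa=\kappa^{\aleph_0}$ is infinite. By the Banach--Stone Theorem, these give $2^\kappa$ isometry types of $1$-injective spaces. Isomorphism is a much coarser relation. For instance, Lindenstrauss's theorem~\cite{Li} on complemented subspaces of $\ell_\infty$ implies that $C(K)\cong\ell_\infty$ for every infinite, separable Stonean space~$K$.

Rosenthal~\cite{Ro} provided the basic isomorphic invariants. He classified the spaces $L_\infty(\mu)$ for finite measures~$\mu$ by the density of~$L_1(\mu)$. This gives one isomorphism type of density $\cc$ for each infinite cardinal $\lambda\leqslant\cc$, and thus only two under the Continuum Hypothesis. He also proved that the isomorphism type of $C(K)$ determines whether $K$ is ccc and whether $K$ carries a strictly positive measure. Using a Boolean algebra of Gaifman~\cite{Ga}, he obtained an injective space which is not isomorphic to a dual space.

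Families of $2^{\cc}$ pairwise non-isomorphic $C(K)$-spaces of density $\cc$ are known outside the class of injective spaces. Those in~\cite{CCMPS} come from almost disjoint families, and they are told apart by a counting argument which relies on the spaces admitting only $\cc$ many operators. No such argument applies here, because $\ell_\infty$ already has $2^{\cc}$ continuous functionals. We are not aware of an earlier determination of the number in Theorem~\ref{main}\ref{main3}.

Several ingredients of our proofs are classical. The invariant is a linear, scale-by-scale form of Kelley's intersection number~\cite{Ke}; for related quantitative chain conditions on Boolean algebras, see Galvin and Prikry~\cite{GP}. Partial orders built from thin parts of a finitely branching tree, combined with a Baire category argument, are a standard way of separating chain conditions; compare \cite{Ar,Be,To1}. Indexing widely spaced scales by an almost disjoint family is a familiar device for counting closed ideals of operators. It gives continuum many ideals in~\cite{BKL}, and passing to subfamilies gives $2^{\cc}$ in \cite{JS,FSZ}. What we add is the exact computation of the invariant for a product of up to continuum many such partial orders.

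The lower bound $\kappa^+$ in Theorem~\ref{large} is less novel, and may be known to experts. It uses Kurepa's diagonal argument with a tree of well-ordered sequences, together with a lemma of Baumgartner, Malitz and Reinhardt~\cite{BMR}. For related non-universality results, see \cite{AB,To2}.

\section{Preliminaries, and the reduction of Theorem~\ref{main} to a key lemma}\label{prelim}
\noindent
We write $\N=\{1,2,\ldots\}$. The scalars may be real or complex, a \emph{sign} is a scalar of modulus one, and operators are bounded and linear. For a compact space $K$ and $f_1,\ldots,f_m\in C(K)$, choosing the signs at a single point shows that
\begin{equation}\label{signs}
\max\Bigl\{\Bigl\|\sum_{i=1}^m\varepsilon_if_i\Bigr\|:\varepsilon_1,\ldots,\varepsilon_m\text{ are signs}\Bigr\}=\Bigl\|\sum_{i=1}^m|f_i|\Bigr\|.
\end{equation}
The same identity holds in $L_\infty(\mu)$.

\begin{definition}
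A \emph{hereditary family} on a non-empty set $V$ is a collection $\F$ of finite subsets of $V$ which contains all singletons and is closed under taking subsets. Members $p_1,\ldots,p_m$ of $\F$ are \emph{compatible} if $p_1\cup\cdots\cup p_m\in\F$. We call $\F$ \emph{ccc} if each uncountable subset of $\F$ contains two distinct, compatible members.
\end{definition}

Give $\F$ the topology whose basic open sets are $O_p=\{q\in\F:q\supseteq p\}$ for $p\in\F$. The regular open subsets of $\F$ form a complete Boolean algebra (see \cite{Ko}), so its Stone space $K(\F)$ is Stonean. Hence
\[ X(\F)=C(K(\F)) \]
is $1$-injective. Let $U_p$ be the clopen subset of $K(\F)$ which corresponds to the interior of the closure of~$O_p$. For $v\in V$, let $u_v\in X(\F)$ be the indicator function of~$U_{\{v\}}$.

\begin{lemma}\label{basic}
Let $\F$ be a hereditary family.
\begin{enumerate}[label={\normalfont(\roman*)}]
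\item\label{basic1} Each non-empty open subset of $K(\F)$ contains $U_p$ for some $p\in\F$.
\item\label{basic2} $U_{p_1}\cap\cdots\cap U_{p_m}\neq\emptyset$ if and only if $p_1,\ldots,p_m$ are compatible.
\item\label{basic3} If $\F$ is ccc, then $K(\F)$ is ccc and $X(\F)$ has density at most $|\F|^{\aleph_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{basic1}. A non-empty regular open subset of $\F$ contains some $O_p$, and hence also the interior of its closure.

\ref{basic2}. Taking the interior of the closure commutes with finite intersections of open sets. Since $\F$ is hereditary, $O_{p_1}\cap\cdots\cap O_{p_m}$ is non-empty precisely when $p_1\cup\cdots\cup p_m\in\F$.

\ref{basic3}. The first claim follows from \ref{basic1} and~\ref{basic2}. Each clopen set is the closure of the union of a maximal disjoint family of sets $U_p$ contained in it, and this family is countable. Hence there are at most $|\F|^{\aleph_0}$ clopen sets. Their indicator functions span a dense subspace of~$X(\F)$.
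\end{proof}

We now fix the scales. Set $n_0=2$, and recursively define
\begin{equation}\label{scales}
M_k=2^kn_0n_1\cdots n_{k-1}+1\qquad\text{and}\qquad n_k=k\,n_{k-1}M_k^k\qquad(k\in\N).
\end{equation}
The sequence $(n_k)$ is strictly increasing, and $n_k/n_{k-1}\to\infty$.

\begin{definition}\label{thick}
For a non-empty subset $D$ of a Banach space $X$ and $k\in\N$, set
\[
\lambda_k(D)=\frac1{n_{k-1}}\inf\Bigl\{\max_{|\varepsilon_i|=1}\Bigl\|\sum_{i=1}^{n_k}\varepsilon_ix_i\Bigr\|:x_1,\ldots,x_{n_k}\in D\Bigr\},
\]
where the vectors $x_i$ need not be distinct. Let $\beta$ be an infinite subset of~$\N$. We say that $X$ is \emph{$\beta$-thick} if $X\setminus\{0\}$ can be covered by countably many non-empty sets $D$, each of which satisfies $\lambda_k(D)\to\infty$ as $k\to\infty$ in~$\beta$.
\end{definition}

\begin{lemma}\label{permanence}
Let $\beta\subseteq\N$ be infinite, and let $X$ and $Y$ be non-zero Banach spaces.
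\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{perm1} If $Y$ is $\beta$-thick and there is a one-to-one operator $T\colon X\to Y$, then $X$ is $\beta$-thick.
\item\label{perm2} If $X$ and $Y$ are $\beta$-thick, then so is $X\oplus_\infty Y$.
\item\label{perm3} $L_\infty(\mu)$ is $\beta$-thick for each probability measure~$\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{perm1}. The preimages of sets which cover $Y\setminus\{0\}$ cover $X\setminus\{0\}$. Whenever $T^{-1}(D)$ is non-empty, we have $\lambda_k(T^{-1}(D))\geqslant\lambda_k(D)/\|T\|$.

\ref{perm2}. Use the sets $D\times Y$ and $X\times D'$, where $D$ and $D'$ run through suitable covers of $X\setminus\{0\}$ and $Y\setminus\{0\}$.

\ref{perm3}. For $s\in\N$, let $D_s=\{f:\int|f|\,d\mu\geqslant1/s\}$. These sets cover $L_\infty(\mu)\setminus\{0\}$. Integration and \eqref{signs} give $\lambda_k(D_s)\geqslant n_k/(s\,n_{k-1})$.
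\end{proof}

The following lemma contains the substance of Theorem~\ref{main}.

\begin{lemma}\label{key}
To each non-empty family $\A$ of infinite subsets of $\N$ one can assign a ccc hereditary family $\F_\A$ such that the spaces $X_\A=X(\F_\A)$ have the following properties.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{key1} $X_\A$ has density~$\cc$.
\item\label{key2} If $\A\subseteq\B$, then $X_\A$ is isometric to a $1$-complemented subspace of~$X_\B$.
\item\label{key3} For infinite $\beta\subseteq\N$, the space $X_\A$ is $\beta$-thick if and only if $\alpha\cap\beta$ is finite for every $\alpha\in\A$.
\end{enumerate}
\end{lemma}

We postpone its proof to Section~\ref{narrow} and first deduce the theorem.

\begin{proof}[Proof of Theorem~{\normalfont\ref{main}}, assuming Lemma~{\normalfont\ref{key}}]
We may take $\C$ to be a family of $\cc$ infinite subsets of $\N$, any two of which have finite intersection. Set $K_\A=K(\F_\A)$. This space is Stonean and ccc by Lemma~\ref{basic}, and $X_\A$ has density~$\cc$. Lemma~\ref{key}\ref{key3} shows that
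\begin{equation}\label{recover}
\A=\{\beta\in\C:X_\A\text{ is not $\beta$-thick}\}\qquad(\emptyset\neq\A\subseteq\C).
\end{equation}

\ref{main1}. Condition (a) implies (b) by Lemma~\ref{key}\ref{key2}, and (b) clearly implies~(c). Condition (c) implies (a) by \eqref{recover} and Lemma~\ref{permanence}\ref{perm1}.

\ref{main2}. Partition $\C$ into $\cc$ pairs. There are $2^{\cc}$ sets $\A$ which contain exactly one element of each pair, and none of them is contained in another. Now apply~\ref{main1}.

\ref{main3}. The lower bound follows from~\ref{main2}. For the upper bound, let $\kappa=\kappa^{\aleph_0}$ be infinite. Each Banach space of density $\kappa$ is a quotient of $\ell_1(\kappa)$, which has $\kappa$ elements and hence at most $2^\kappa$ closed subspaces. Thus there are at most $2^\kappa$ isomorphism types of Banach spaces of density~$\kappa$. Take $\kappa=\cc$.
\end{proof}

\section{The spaces determined by narrow sets}\label{narrow}
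\noindent
In this section we construct the families $\F_\A$ and prove Lemma~\ref{key}. Consider the compact metrizable space
\[ \Sigma=\prod_{k=0}^\infty\{1,\ldots,n_k\}. \]
For $x\in\Sigma$, $\alpha\subseteq\N$ and $k\in\N$, write
\[ x|k=(x(0),\ldots,x(k-1))\qquad\text{and}\qquad\alpha|k=\{j\in\alpha:j<k\}. \]

\begin{definition}
A finite set $F\subseteq\Sigma$ is \emph{$\alpha$-narrow} if
\begin{equation}\label{narrowEq}
\bigl|\{x(j):x\in F,\ x|j=t\}\bigr|\leqslant n_{j-1}
\end{equation}
for each $j\in\alpha$ and each sequence $t$ of length~$j$.

For a non-empty family $\A$ of infinite subsets of~$\N$, let $\F_\A$ consist of the finite sets $p\subseteq\A\times\Sigma$ for which the section $p[\alpha]=\{x:(\alpha,x)\in p\}$ is $\alpha$-narrow for each $\alpha\in\A$.
\end{definition}

Thus, at a level $j\in\alpha$, an $\alpha$-narrow set uses at most $n_{j-1}$ of the $n_j$ successors of any node. At the other levels there is no restriction. Clearly $\F_\A$ is a hereditary family on $\A\times\Sigma$, and $|\F_\A|=\cc$.

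Let $p\in\F_\A$. We say that $\alpha$ \emph{occurs} in $p$ if $p[\alpha]\neq\emptyset$. A number $k\in\N$ \emph{separates} $p$ if, for all $(\alpha,x),(\alpha',x')\in p$,
\[ \alpha\neq\alpha'\ \Longrightarrow\ \alpha|k\neq\alpha'|k\qquad\text{and}\qquad x\neq x'\ \Longrightarrow\ x|k\neq x'|k. \]
All sufficiently large $k$ separate~$p$, and if $k$ separates $p$, then so does every larger number. The \emph{trace} of $p$ at level $k$ is the set
\[ p|k=\{(\alpha|k,x|k):(\alpha,x)\in p\}. \]
By \eqref{scales}, there are at most $M_k-1$ pairs of the form $(\alpha|k,x|k)$. Consequently
\begin{equation}\label{count}
\bigl|\{p|k:p\in\F_\A,\ |p|\leqslant s\}\bigr|\leqslant M_k^s\qquad(k,s\in\N).
\end{equation}

We need two lemmas. The first produces large compatible families, and the second produces families with no large compatible subfamily.

\begin{lemma}\label{amalg}
Let $k,m\in\N$, and let $p_1,\ldots,p_m\in\F_\A$. Suppose that:
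\begin{enumerate}[label={\normalfont(\alph*)}]
\item\label{am1} $k$ separates each $p_i$, and $p_1|k=\cdots=p_m|k$;
\item\label{am2} $m\leqslant n_{j-1}$ whenever $j\geqslant k$ and $j$ belongs to a set $\alpha$ which occurs in some~$p_i$.
\end{enumerate}
Then $p_1,\ldots,p_m$ are compatible.
\end{lemma}

\begin{proof}
Set $p=p_1\cup\cdots\cup p_m$. Let $\alpha$ occur in~$p$, let $j\in\alpha$, and let $t$ be a sequence of length~$j$. We must verify \eqref{narrowEq} for $F=p[\alpha]$.

First suppose that $j\geqslant k$. Since $k$ separates $p_i$, the section $p_i[\alpha]$ contains at most one point $x$ with $x|j=t$. Hence $p[\alpha]$ contains at most $m$ such points, and $m\leqslant n_{j-1}$ by~\ref{am2}.

Now suppose that $j<k$. If $\alpha$ occurs in $p_i$, then no other set occurring in $p_i$ has the restriction $\alpha|k$, so that
\[ \{x|k:x\in p_i[\alpha]\}=\{w:(\alpha|k,w)\in p_i|k\}. \]
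By \ref{am1}, the right-hand side does not depend on~$i$. Fix one index $i$ such that $\alpha$ occurs in~$p_i$. Then
\[ \{x|k:x\in p[\alpha]\}=\{x|k:x\in p_i[\alpha]\}. \]
Since $j<k$, both $x|j$ and $x(j)$ are determined by $x|k$. The set in \eqref{narrowEq} is therefore the same for $F=p[\alpha]$ as for $F=p_i[\alpha]$, and $p_i[\alpha]$ is $\alpha$-narrow.
\end{proof}

\begin{lemma}\label{baire}
Let $\alpha\in\A$, and suppose that $\Sigma$ is covered by countably many sets. Then one of these sets, say $Z$, has the following property: for each sufficiently large $k\in\alpha$, there are $x_1,\ldots,x_{n_k}\in Z$ such that
\[ \Bigl\|\sum_{i=1}^{n_k}u_{(\alpha,x_i)}\Bigr\|\leqslant n_{k-1}\qquad\text{in }X(\F_\A). \]
\end{lemma}

\begin{proof}
By the Baire Category Theorem, the closure of some set $Z$ of the cover contains a non-empty cylinder $\{x\in\Sigma:x|k_0=t_0\}$. Let $k\in\alpha$ with $k\geqslant k_0$, and extend $t_0$ to an initial segment $t$ of length $k$ of a point of~$\Sigma$. For each $i\in\{1,\ldots,n_k\}$, we can choose $x_i\in Z$ with $x_i|k=t$ and $x_i(k)=i$.

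Suppose that $I\subseteq\{1,\ldots,n_k\}$ is such that the sets $U_{\{(\alpha,x_i)\}}$ for $i\in I$ have a common point. By Lemma~\ref{basic}\ref{basic2}, the set $\{x_i:i\in I\}$ is $\alpha$-narrow. Taking $j=k$ in \eqref{narrowEq}, we obtain $|I|\leqslant n_{k-1}$. This proves the estimate.
\end{proof}

\begin{proof}[Proof of Lemma~{\normalfont\ref{key}}]
We begin by showing that $\F_\A$ is ccc. For each $p\in\F_\A$, choose a number $k_p$ which separates~$p$. There are only countably many possible pairs $(k_p,p|k_p)$, so each uncountable subset of $\F_\A$ has two distinct members which give the same pair. These two members are compatible by Lemma~\ref{amalg}, because $n_{j-1}\geqslant2$ for every $j\in\N$.

\ref{key1}. By Lemma~\ref{basic}\ref{basic3}, the density of $X_\A$ is at most $\cc^{\aleph_0}=\cc$.

For the reverse inequality, fix $\alpha\in\A$. Suppose that the map $x\mapsto u_{(\alpha,x)}$ takes only finitely many values. Applying Lemma~\ref{baire} to its fibres, we obtain $n_k\leqslant n_{k-1}$ for some~$k$, which is false. Hence the complete Boolean algebra of clopen subsets of $K(\F_\A)$ is infinite. It therefore contains an infinite disjoint sequence of non-zero elements, whose subfamilies have $\cc$ distinct suprema. Indicator functions of distinct clopen sets are at distance one, so the density is at least~$\cc$.

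\ref{key2}. Define $r\colon\F_\B\to\F_\A$ by $r(p)=p\cap(\A\times\Sigma)$. This map is surjective. It is continuous because the preimage of the basic open set of $\F_\A$ determined by $q$ is the basic open set of $\F_\B$ determined by~$q$.

We claim that $r(O_p)=O_{r(p)}$ for each $p\in\F_\B$, so that $r$ is open. The inclusion $\subseteq$ is clear. If $q\in\F_\A$ contains $r(p)$, then each section of $p\cup q$ is a section of $p$ or of~$q$. Thus $p\cup q\in O_p$, and $r(p\cup q)=q$, which proves the claim.

Taking preimages under a continuous, open surjection commutes with interiors and closures. It therefore embeds the regular open algebra of $\F_\A$ into that of~$\F_\B$. By Stone duality, there is a continuous surjection $K(\F_\B)\to K(\F_\A)$. Composition with it embeds $X_\A$ isometrically into~$X_\B$, and the image is $1$-complemented because $X_\A$ is $1$-injective.

\ref{key3}. First suppose that $\alpha\cap\beta$ is infinite for some $\alpha\in\A$, and consider any countable cover of $X_\A\setminus\{0\}$. As $D$ runs through this cover, the sets $\{x\in\Sigma:u_{(\alpha,x)}\in D\}$ cover~$\Sigma$. By Lemma~\ref{baire} and \eqref{signs}, one of the sets $D$ satisfies $\lambda_k(D)\leqslant1$ for all sufficiently large $k\in\alpha$. This includes infinitely many $k\in\beta$, so $X_\A$ is not $\beta$-thick.

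Conversely, suppose that $\alpha\cap\beta$ is finite for every $\alpha\in\A$. For $s\in\N$, let $\G_s$ be the set of those $p\in\F_\A$ for which:
\begin{itemize}
\item $|p|\leqslant s$;
\item $s$ separates $p$;
\item each element of $\alpha\cap\beta$ is less than $s$ whenever $\alpha$ occurs in~$p$.
\end{itemize}
The sets $\G_s$ increase with~$s$. Their union is $\F_\A$, because only finitely many sets $\alpha$ occur in each~$p$. By Lemma~\ref{basic}\ref{basic1}, the non-empty sets
\[ D_s=\{f\in X_\A:|f|\geqslant1/s\text{ on }U_p\text{ for some }p\in\G_s\}\qquad(s\in\N) \]
therefore cover $X_\A\setminus\{0\}$. It suffices to prove that
\begin{equation}\label{goal}
\lambda_k(D_s)\geqslant k/s\qquad(k\in\beta,\ k\geqslant s).
\end{equation}

Let $k\in\beta$ with $k\geqslant s$, and let $f_1,\ldots,f_{n_k}\in D_s$. For each~$i$, choose $p_i\in\G_s$ such that $|f_i|\geqslant1/s$ on~$U_{p_i}$. By \eqref{count}, the traces $p_i|k$ take at most $M_k^s\leqslant M_k^k$ values. Hence they coincide on a set $I\subseteq\{1,\ldots,n_k\}$ with
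\[ |I|\geqslant n_k/M_k^k=k\,n_{k-1}. \]

We check that Lemma~\ref{amalg} applies to $(p_i)_{i\in I}$. Condition~\ref{am1} holds because $k\geqslant s$. For condition~\ref{am2}, let $\alpha$ occur in some~$p_i$, and let $j\in\alpha$ with $j\geqslant k$. Since $k\in\beta$ and $k\geqslant s$, the definition of $\G_s$ shows that $k\notin\alpha$. Thus $j>k$, and so $n_{j-1}\geqslant n_k\geqslant|I|$.

It follows that the sets $p_i$ for $i\in I$ are compatible. By Lemma~\ref{basic}\ref{basic2}, the sets $U_{p_i}$ for $i\in I$ have a common point. Evaluating at this point, we obtain
\[ \Bigl\|\sum_{i=1}^{n_k}|f_i|\Bigr\|\geqslant\frac{|I|}{s}\geqslant\frac{k\,n_{k-1}}{s}. \]
In view of \eqref{signs}, this proves~\eqref{goal}.
\end{proof}

\begin{remark}\label{measure}
The ccc and the existence of a strictly positive measure do not distinguish between the spaces $K(\F_\A)$: they are all ccc, and none of them carries such a measure. Indeed, a strictly positive probability measure $\mu$ would make the natural map $X_\A\to L_\infty(\mu)$ one-to-one. Then $X_\A$ would be $\N$-thick by Lemma~\ref{permanence}, contrary to Lemma~\ref{key}\ref{key3}.
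\end{remark}

\section{Spaces of larger density}\label{larger}
\noindent
Throughout this section, $\kappa$ is an infinite cardinal with $\kappa^{\aleph_0}=\kappa$; in particular $\kappa\geqslant\cc$. By a \emph{tree} we mean a partially ordered set in which the predecessors of each element are well-ordered, and we allow several minimal elements. An \emph{antichain} is a set of pairwise incomparable elements.

The following two lemmas are known, the second being due to Baumgartner, Malitz and Reinhardt~\cite{BMR}. We include their short proofs.

\begin{lemma}\label{order}
Let $(W_\xi)_{\xi\in\Xi}$ be a family of non-empty open subsets of a ccc space, and let $m\in\N$. If no point belongs to $W_\xi$ for $m$ distinct indices~$\xi$, then $\Xi$ is countable.
\end{lemma}

\begin{proof}
We use induction on~$m$. For $m=1$, the set $\Xi$ is empty. For $m>1$, the open sets $\bigcap_{\xi\in J}W_\xi$, where $J\subseteq\Xi$ and $|J|=m-1$, are pairwise disjoint. Hence only countably many of them are non-empty. After we remove the countably many indices involved in these, the remaining family satisfies the hypothesis for $m-1$.
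\end{proof}

\begin{lemma}\label{bmr}
Let $\T$ be a non-empty tree with no uncountable chain. Then the hereditary family of finite antichains of $\T$ is ccc.
\end{lemma}

\begin{proof}
Suppose that $(p_\xi)_{\xi<\omega_1}$ are pairwise incompatible finite antichains. By the $\Delta$-System Lemma, we may assume that they have the same size and that any two of them intersect in the same set~$R$. Write $p_\xi\setminus R=\{t_\xi^1,\ldots,t_\xi^m\}$. For $\xi\neq\zeta$, some $t_\xi^a$ is comparable with some~$t_\zeta^b$.

Take an ultrafilter $\mathcal U$ on $\omega_1$ which contains all co-countable sets. Each element of $\T$ has only countably many predecessors. Hence, for each~$\xi$, there are $a$ and $b$ such that
\[ \{\zeta:t_\xi^a<t_\zeta^b\}\in\mathcal U. \]
The same pair $(a,b)$ works for uncountably many~$\xi$. Any two of the corresponding elements $t_\xi^a$ have a common upper bound, and are therefore comparable. They form an uncountable chain, which is a contradiction.
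\end{proof}

\begin{proposition}\label{diagonal}
For each $i<\kappa$, let $L_i$ be a non-empty, compact, Hausdorff ccc space such that $C(L_i)$ has density at most~$\kappa$. Then there is a Stonean ccc space $K$ such that $C(K)$ has density $\kappa$ and admits no one-to-one operator into any of the spaces~$C(L_i)$.
\end{proposition}

\begin{proof}
Let $\T$ consist of the pairs $(i,(f_\xi)_{\xi<\gamma})$, where $i<\kappa$, $\gamma<\omega_1$, and the $f_\xi$ are non-zero elements of $C(L_i)$ such that
\begin{equation}\label{sum}
\Bigl\|\sum_{\xi\in J}|f_\xi|\Bigr\|\leqslant1\qquad\text{for each finite set }J\subseteq\gamma.
\end{equation}
We compare two pairs only when they have the same first coordinate, and we then order them by end-extension. This makes $\T$ a tree. Its cardinality is $\kappa$ because $\kappa^{\aleph_0}=\kappa$.

An uncountable chain in $\T$ would give a family $(f_\xi)_{\xi<\omega_1}$ of non-zero functions on some $L_i$ which satisfies~\eqref{sum}. For some $m\in\N$, uncountably many of the open sets $\{|f_\xi|>1/m\}$ would be non-empty. By \eqref{sum}, no $m$ of them have a common point, and this contradicts Lemma~\ref{order}. Hence $\T$ has no uncountable chain.

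Let $\F$ be the family of finite antichains of~$\T$, and set $K=K(\F)$. By Lemmas~\ref{bmr} and~\ref{basic}, the space $K$ is Stonean and ccc, and $C(K)$ has density at most~$\kappa$.

To see that the density is exactly $\kappa$, let $r_i=(i,\emptyset)$ for $i<\kappa$, and take distinct $i,j<\kappa$. The root $r_j$ has a successor~$t$, given by the constant function~$1$. This element is incomparable with~$r_i$. Hence $U_{\{t\}}$ meets $U_{\{r_i\}}$ but not $U_{\{r_j\}}$, so $\|u_{r_i}-u_{r_j}\|=1$.

Finally, suppose that $T\colon C(K)\to C(L_i)$ is one-to-one, with $\|T\|\leqslant1$. We claim that the recursion
\[ t_\gamma=\bigl(i,(Tu_{t_\xi})_{\xi<\gamma}\bigr)\qquad(\gamma<\omega_1) \]
defines elements of~$\T$. Assume that $t_\xi\in\T$ for every $\xi<\gamma$. These elements are distinct and form a chain, so the indicator functions $u_{t_\xi}$ have pairwise disjoint supports by Lemma~\ref{basic}\ref{basic2}. Each finite sum $\sum\varepsilon_\xi Tu_{t_\xi}$ with signs $\varepsilon_\xi$ therefore has norm at most one, and \eqref{sum} follows from~\eqref{signs}. The functions $Tu_{t_\xi}$ are non-zero because $T$ is one-to-one. Thus $t_\gamma\in\T$, which proves the claim. Now $\{t_\gamma:\gamma<\omega_1\}$ is an uncountable chain in~$\T$, a contradiction.
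\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{large}}]
Let $\mu$ be the usual product measure on $\{0,1\}^\kappa$. Its measure algebra has cardinality $\kappa^{\aleph_0}=\kappa$, so $L_\infty(\mu)$ is a $1$-injective space of density~$\kappa$. Hence so is
\[ Y_\A=X_\A\oplus_\infty L_\infty(\mu)\qquad(\emptyset\neq\A\subseteq\C), \]
where $\C$ is the family used in the proof of Theorem~\ref{main}. By Lemma~\ref{permanence}, the space $Y_\A$ is $\beta$-thick if and only if $X_\A$ is. Equation~\eqref{recover} now shows that these $2^{\cc}$ spaces are pairwise non-isomorphic.

Next, we recursively choose Stonean ccc spaces $K_\gamma$ for $\gamma<\kappa^+$. At stage~$\gamma$, we apply Proposition~\ref{diagonal} to a list of length $\kappa$, with repetitions allowed, which consists of the one-point space and the spaces $K_{\gamma'}$ for $\gamma'<\gamma$. The resulting $\kappa^+$ spaces $C(K_\gamma)$ are $1$-injective, have density~$\kappa$, and are pairwise non-isomorphic.

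The final statement follows from the upper bound $2^\kappa$ established in the proof of Theorem~\ref{main}\ref{main3}.
\end{proof}

\section{Some open questions}\label{open}
\noindent
For densities above the continuum, Theorem~\ref{large} does not give the exact number in \textsf{ZFC}. Are there $2^\kappa$ pairwise non-isomorphic injective spaces of density $\kappa$ for every infinite cardinal $\kappa=\kappa^{\aleph_0}$? Thickness alone cannot settle this, because it separates at most $2^{\cc}$ classes of spaces.

Our second question concerns Stonean spaces $K$ which carry a strictly positive measure. The argument in Remark~\ref{measure} shows that $C(K)$ is then $\beta$-thick for every infinite set~$\beta$, so the invariant gives no information. How many isomorphism types of density $\cc$ do these spaces $C(K)$ represent?

\end{document}
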